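\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lb}{\Lambda^\bullet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Minimality of the Width-$w$ Non-adjacent Form]{Minimality of the Width-$w$ Non-adjacent Form:\\ Digit Sets for Koblitz Curves\\ and for Imaginary Quadratic Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\tau$-adic expansions, redundant digit sets, Koblitz curves, scalar multiplication, Hamming weight}
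\subjclass[2020]{11A63, 94A60}

\begin{abstract}
With minimal norm digits, the width-$w$ non-adjacent form to an imaginary quadratic base $\tau$ of small trace often fails to minimize the Hamming weight. This happens in particular for Koblitz curves in characteristic two. We show that the failure can be removed by choosing other representatives as digits. For Koblitz curves and every $w\geq2$ we give an explicit symmetric digit set of the usual size for which the non-adjacent form is minimal. For an arbitrary imaginary quadratic base and $w\geq6$ we prove that a digit set with minimal non-adjacent forms exists, with exactly one exception: there is none if $\tau=\pm\sqrt{-2}$ and $w$ is odd. If the norm of $\tau$ is at least $400$, then one exists for every $w\geq2$.
\end{abstract}

\maketitle

\part{The Preparations}

\section{Introduction}

The Frobenius endomorphism of an elliptic curve over a finite field satisfies an equation $\tau^2-p\tau+q=0$. A multiple of a point can therefore be computed by writing the scalar as $\sum_j\sigma_j\tau^j$, with digits $\sigma_j$ from a finite set, and applying Horner's scheme. The endomorphism is cheap to evaluate, so the cost is governed by the number of nonzero digits, the \emph{weight}. The best known instance is $p=\pm1$, $q=2$, which belongs to the curves of Koblitz~\cite{Koblitz}.

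The standard expansion for this purpose is the width-$w$ non-adjacent form ($w$-NAF), see Solinas~\cite{Solinas}. One fixes a digit in every residue class modulo $\tau^w$ not divisible by $\tau$ and produces the expansion greedily, starting at the least significant end. For base $2$ and digits of least absolute value, no expansion with the same digits has smaller weight. This was proved by Reitwiesner~\cite{Reitwiesner} for $w=2$, and by Avanzi~\cite{Avanzi}, Muir and Stinson~\cite{MS} and Phillips and Burgess~\cite{PB} for all $w$.

A series of articles has looked for the same theorem for complex bases, mainly with digits of minimal norm. Heuberger and Krenn~\cite{HK} obtained it for $|p|\geq3$ and $w\geq4$. For Koblitz curves it holds if $w\in\{2,3\}$, see Gordon~\cite{Gordon} and Avanzi, Heuberger and Prodinger~\cite{AHP1,AHP2}. For larger windows the results on these curves are negative. Heuberger~\cite{Heuberger} showed that minimality fails for $w\in\{4,5,6\}$, and that no online algorithm finds minimal expansions in these cases. Krenn and Ziegler~\cite{KZ} proved non-minimality for $p=\pm1$, all $q\leq500$ and all $w\geq2$, apart from $q=2$ with $w\in\{2,3\}$. They also proved it for $p=\pm1$, every $q$ and all large $w$. Further counterexamples, for $p=0$ and for $\tau=\pm1\pm i$, are given in~\cite{HK}.

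These results concern particular digit sets. They leave open whether the base itself prevents minimality, or whether the $w$-NAF becomes minimal with other representatives. In this article we decide this for Koblitz curves and all window sizes, and in general for all but finitely many pairs $(\tau,w)$. The answer is positive, with one infinite family of exceptions. All proofs can be checked by hand.

\section{Digit Sets, the Results and an Overview}

Throughout, $p$ and $q$ are integers with $q\geq2$ and $p^2<4q$, the \emph{base} $\tau$ is a root of $X^2-pX+q$, and $w\geq2$ is an integer. We write $\Lambda=\Z[\tau]$ and $\Lb=\Lambda\setminus\tau\Lambda$.

\begin{definition}
A \emph{digit set modulo $\tau^w$} is a set $\cD$ consisting of $0$ and exactly one element of each residue class modulo $\tau^w$ contained in $\Lb$.
\begin{enumerate}
\item An \emph{expansion} of $z\in\Lambda$ is a finite sum $z=\sum_{j\geq0}\sigma_j\tau^j$ with $\sigma_j\in\cD$. Its \emph{weight} is the number of $j$ with $\sigma_j\neq0$.
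\item It is a \emph{$w$-NAF} if any two such indices differ by at least $w$.
\item We call $\cD$ \emph{optimal} if every $z\in\Lambda$ has a $w$-NAF and no expansion of $z$ has smaller weight than this $w$-NAF.
\end{enumerate}
\end{definition}

An element has at most one $w$-NAF, because its residue modulo $\tau^w$ determines the digit $\sigma_0$.

Two maps are needed for our first result. Let $\ell\colon\C\to\R$ be given by $\ell(a+b\tau)=b$ for real $a$ and $b$. If $p=\pm1$ and $q=2$, then $\Lambda/\tau^2\Lambda\cong\Z/4\Z$. Hence every $c\in\Lb$ can be written uniquely as
\begin{equation}\label{eq:R}
c=\tau\,Rc+\varepsilon\qquad\text{with $Rc\in\Lb$ and $\varepsilon\in\{-1,1\}$,}
\end{equation}
and $\varepsilon$ depends only on $c$ modulo $\tau^2$.

\begin{theorem}\label{thm:koblitz}
Let $p=\pm1$ and $q=2$. Set $\cD_2=\{0,\pm1\}$ and
\[
\cD_w=\{0\}\cup\bigl\{c\in\Lb:\ |\ell(\tau^{1-w}c)|<\tfrac12\ \text{ and }\ |\ell(\tau^{1-w}Rc)|<\tfrac12\bigr\}
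\]
for $w\geq3$. Then, for every $w\geq2$, the set $\cD_w=-\cD_w$ is an optimal digit set modulo $\tau^w$.
\end{theorem}

For example, if $p=1$, then the nonzero digits are, up to sign,
\begin{align*}
&1,\ \tau-1,\ \tau+1,\ 3&&\text{for $w=4$,}\\
&1,\ \tau-1,\ \tau+1,\ \tau-3,\ 2\tau-1,\ 2\tau+1,\ 2\tau-3,\ 3\tau-3&&\text{for $w=5$.}
\end{align*}
With these digits the usual right-to-left algorithm computes a minimal expansion of every scalar, so the phenomenon found in~\cite{Heuberger} does not occur. The table of precomputed points costs one addition per entry, see Remark~\ref{rem:precomp}.

The second result covers all bases.

\begin{theorem}\label{thm:all}
Let $\tau$ be an imaginary quadratic integer of norm $q\geq2$.
\begin{enumerate}
\item If $\tau=\pm\sqrt{-2}$ and $w\geq3$ is odd, then no digit set modulo $\tau^w$ is optimal.
\item In every other case with $w\geq6$, there is an optimal digit set modulo $\tau^w$.
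\item If $q\geq400$, then there is an optimal digit set modulo $\tau^w$ for every $w\geq2$.
\end{enumerate}
\end{theorem}

The digit sets in (2) and (3) are explicit. In (1) nothing is assumed about the size or the symmetry of the digits.

\begin{remark}
Finitely many pairs, all with $w\leq5$ and $q<400$, are not decided here. Further exceptions do occur in this range, see Remark~\ref{rem:small}. Note also that, as in the articles cited above, optimality compares expansions over one fixed digit set. Changing the representatives does not lower the average density of the $w$-NAF.
\end{remark}

In Section~\ref{sec:carries} we reduce optimality to the statement that certain carries are digits. Part~\ref{part:con} constructs digit sets with this property. Part~\ref{part:exc} treats the base $\sqrt{-2}$, and its last section assembles the proof of Theorem~\ref{thm:all}.

\section{The Set-Up}

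By conjugation we may assume $\im\tau>0$. We use the following notation.

\begin{itemize}
\item Let $\ell_j(z)=\ell(\tau^{-j}z)$ for $j\in\Z$. Note that $\ell(z)=\im z/\im\tau$.

\item Let $U_j=\ell(\tau^j)$ for $j\geq0$. Then $U_0=0$, $U_1=1$ and $U_{j+1}=pU_j-qU_{j-1}$. Since $U_j=(\tau^j-\bar\tau^j)/(\tau-\bar\tau)$, we have
\begin{equation}\label{eq:U}
|U_j|\leq q^{j/2}/\im\tau\qquad\text{and}\qquad|U_j|\leq jq^{(j-1)/2}.
\end{equation}

\item From $q^j\tau^{-j}=\bar\tau^j=U_{j+1}-U_j\tau$ we obtain
\begin{equation}\label{eq:shift}
q^j\ell_{n+j}=U_{j+1}\ell_n-U_j\ell_{n-1}\qquad\text{and}\qquad\ell_j(1)=-U_j/q^j.
\end{equation}

\item Let $I=(-\frac12,\frac12]$, and let $\sgn0=0$.
\end{itemize}

\begin{lemma}\label{lem:system}
Let $\alpha,\alpha'\colon\Lb\to\R$ be constant on residue classes modulo $\tau^w$. Then $0$ and the $c\in\Lb$ with $\ell_w(c)-\alpha(c)\in I$ and $\ell_{w-1}(c)-\alpha'(c)\in I$ form a digit set. In particular,
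\[
\cD(\varphi)=\{0\}\cup\{c\in\Lb:\ \ell_w(c)\in I,\ \ell_{w-1}(c)-\varphi(\ell_w(c))\in I\}
\]
is a digit set for every function $\varphi\colon I\to\R$.
\end{lemma}

\begin{proof}
Adding $\tau^w(a+b\tau)$ to $c$ adds $(b,a+pb)$ to $(\ell_w(c),\ell_{w-1}(c))$. Every vector of $\Z^2$ arises in this way exactly once.
\end{proof}

\section{Carries}\label{sec:carries}

Let $\cD$ be a digit set modulo $\tau^w$. We rely on the following result.

\begin{theorem}[Heuberger and Krenn {\cite[Optimality Theorem]{HK}}]\label{thm:HK}
Suppose that $\tau^mc+\tau^nd$ has a $w$-NAF of weight at most $2$ for all nonzero digits $c$, $d$ and all $m,n\geq0$. Then every sum of $W$ terms $\tau^nd$ with $n\geq0$ and $d\in\cD$, repeated exponents being allowed, has a $w$-NAF of weight at most $W$.
\end{theorem}

\begin{definition}
Let $c$, $d$, $d'$ be nonzero digits. An element $y\in\Lb$ is a \emph{carry of level $n$} if one of the following holds.
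\begin{itemize}
\item[(A)] $y=\tau^{-n}(c+\Delta)$, where $\Delta\in\Lambda$ and $d-d'=\tau^{w-k}\Delta$ for some $k$ with $1\leq k\leq\min\{n,w-1\}$.
\item[(B)] $y=\tau^{-n}(c+d)-\tau^{-m}d'$, where $n\geq m\geq w$.
\end{itemize}
\end{definition}

A carry of level $1$ is of type (A) with $k=1$.

\begin{proposition}\label{pro:carry}
If $\pm1$ and all carries are digits, then $\cD$ is optimal. Conversely, if $\cD$ is optimal, then all carries of level $1$ are digits.
\end{proposition}

\begin{proof}
As $\pm1\in\cD$, every element of $\Lambda$ is a sum of terms $\tau^nd$. By Theorem~\ref{thm:HK} it suffices to find a $w$-NAF of weight at most $2$ for $z=d+\tau^jc\neq0$, where $0\leq j<w$.

If $j\geq1$, let $d'$ be the digit congruent to $z$. Either $z=d'$, or $z=d'+\tau^my$ with $m\geq w$ and $y\in\Lb$. In the latter case $y$ is a carry of type (A) with $k=w-j$ and $n=m-j$. If $j=0$, then in the same way $z=\tau^ad'$ or $z=\tau^a(d'+\tau^my)$ with $a\geq0$, and $y$ is a carry of type (B). Since $y$ is a digit, these are the required $w$-NAFs.

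For the converse, a carry $y$ of level $1$ satisfies $d+\tau^{w-1}c=d'+\tau^wy$. The $w$-NAF of this element consists of $d'$ and the shifted $w$-NAF of $y$, and its weight is at most $2$. As $\tau\nmid y$, the element $y$ is a digit.
\end{proof}

For $n\geq-1$ set
\[
M_n=\sup\{|\ell_{w+j}(c)|:\ c\in\cD,\ j\geq n\}.
\]
Every carry of level $n$ has the form $y=\tau^{-n}c+\tau^{-j}d-\tau^{-m}d'$ with $j,m\geq w$. Therefore
\begin{equation}\label{eq:carry}
|\ell_{w-a}(y)|\leq M_{n-a}+2M_{w-a}\qquad\text{for $a\in\{0,1,2\}$.}
\end{equation}

\part{The Constructive Part}\label{part:con}

\section{Overview}

Suppose the digits are taken from $\tau^wT$, where $T$ is a compact tile for the lattice $\Lambda$. Then the carries lie within bounded distance of the sets $\tau^{w-n}T$ with $n\geq1$. If $\tau^{-1}T$ is contained in the interior of $T$, they are digits as soon as $w$ is large. This idea underlies the positive results of Heuberger and Krenn~\cite{HK,HKgen}.

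Such tiles have also been studied in wavelet theory. Bownik and Speegle~\cite{BS} showed that they exist for $q\geq3$, which leads to optimal digit sets for $w$ beyond a bound depending on the tile. Speegle~\cite{Speegle} showed that they cannot be convex and centrally symmetric if $|p|\leq1$. For $q=2$ he showed that no such tile is convex, or centrally symmetric, or has connected boundary. We do not use these results, but they indicate where the difficulty lies.

For trace two with $q\geq3$, and for large norm, we use explicit step-shaped tiles. In the other cases we let $\tau^{-1}T$ touch the boundary of $T$ and adjust individual digits along this boundary. For trace one, the boundary is placed so that the carries of level $1$ map one pair of sides exactly into the other pair. For Koblitz curves a contact at the corners remains. It is removed by a parity argument which works for every direction of $\tau^w$, so no Diophantine estimate is needed.

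\section{Koblitz Curves}

In this section $q=2$. The set $\cD_w$ is symmetric and does not change if $\tau$ is replaced by $-\tau$. So we may assume $p=1$. Then $\tau\bar\tau=2$, $\tau+\bar\tau=1$, $\im\tau=\sqrt7/2$ and
\[
U_1,\dots,U_7=1,\ 1,\ -1,\ -3,\ -1,\ 5,\ 7.
\]
All $U_j$ with $j\geq1$ are odd. The listed values and \eqref{eq:U} give
\begin{equation}\label{eq:38}
|U_{j+1}|/2^j\leq\tfrac38\qquad\text{for $j\geq2$.}
\end{equation}

Let $w\geq3$, and set
\[
f=\ell_{w-1},\qquad h=\tfrac12-2^{1-w},\qquad\eta=|U_w|/2^w.
\]
For $z=a+b\tau\in\Lb$ the integer $a$ is odd, and hence so is $2^{w-1}f(z)=U_wb-U_{w-1}(a+b)$. Thus
\begin{equation}\label{eq:gap}
|f(z)|\leq h\quad\text{or}\quad|f(z)|\geq1-h\qquad\text{for all $z\in\Lb$.}
\end{equation}
By \eqref{eq:R} we have $f(Rz)=\ell_w(z)\pm\eta$, with a sign depending only on $z$ modulo $\tau^2$. So $\cD_w$ is a digit set by Lemma~\ref{lem:system}. It contains $\pm1$, because $|f(1)|\leq\frac14$, $R1=\bar\tau$ and $|f(\bar\tau)|=2\eta\leq\frac38$.

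The following lemma deals with the corners.

\begin{lemma}\label{lem:corner}
Let $c\in\cD_w\setminus\{0\}$, and let $\Delta\in\Lambda$ with $|\Delta|\leq\sqrt7$. If $x=\tau^{-2}(c+\Delta)$ lies in $\Lb$, then $|f(x)|<\frac12$.
\end{lemma}

\begin{proof}
Otherwise we may assume $f(x)>\frac12$, by \eqref{eq:gap} and symmetry. Set
\[
b_0=\bar\tau x-\tau^{w-1},\qquad b_1=\bar\tau\,Rc-\tau^w,\qquad b_2=\bar\tau c-\tau^{w+1},
\]
and let $g(z)=f(z/\bar\tau)$. Since $g(\tau^{w-1+j})=U_{j+1}/2$, we have
\begin{equation}\label{eq:signs}
g(b_0)=f(x)-\tfrac12>0,\quad g(b_1)=f(Rc)-\tfrac12<0,\quad g(b_2)=f(c)+\tfrac12>0.
\end{equation}
No $b_j$ is divisible by $\tau$ or by $\bar\tau$, so $b_j\equiv1\pmod{2\Lambda}$. Hence $|b_j|^2$ is odd, and the alternating $\R$-bilinear form $[z,z']=\ell(\bar zz')$ takes even integer values on all pairs $(b_j,b_k)$.

With $\varepsilon$ as in \eqref{eq:R} we have
\[
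b_1=\tau b_0-\bar\tau(\Delta+\varepsilon)/\tau,\qquad b_2=\tau b_1+\varepsilon\bar\tau,\qquad b_2=\tau^2b_0-\bar\tau\Delta.
\]
Thus, for $j<k$, we have $b_k=\tau^{k-j}b_j+\gamma$ with $|\gamma|\leq\max\{\sqrt7+1,\sqrt{14}\}=\sqrt{14}$. As $U_1=U_2=1$, this gives
\[
[b_j,b_k]\geq|b_j|^2-\frac{2}{\sqrt7}\sqrt{14}\,|b_j|=\bigl(|b_j|-\sqrt2\bigr)^2-2>-2.
\]
Being even, $[b_j,b_k]$ is nonnegative. Now apply $g$ to the identity
\[
[b_1,b_2]\,b_0-[b_0,b_2]\,b_1+[b_0,b_1]\,b_2=0,
\]
which holds for any three vectors of the plane. By \eqref{eq:signs} all three resulting terms are nonnegative, so $[b_1,b_2]=0$. Again by \eqref{eq:signs}, this means $b_2=-tb_1$ with $t>0$. Then $|\tau+t|\,|b_1|=|\bar\tau|=\sqrt2$. This is impossible, since $|\tau+t|^2=2+t+t^2$ and $|b_1|\geq1$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $w\geq4$. Every carry of level $1$ is a digit, and every carry $y$ of level $2$ satisfies $|f(y)|<\frac12$.
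\end{lemma}

\begin{proof}
Consider any carry of type (A) with $k\leq w-2$. Then $d\equiv d'\pmod{\tau^2}$, so $\ell_w(d-d')=f(Rd)-f(Rd')$. Therefore
\begin{equation}\label{eq:diff}
|\ell_{w-1}(d-d')|\leq2h\qquad\text{and}\qquad|\ell_w(d-d')|\leq2h.
\end{equation}
In particular $|\ell_{k-1}(\Delta)|<1$ and $|\ell_k(\Delta)|<1$. Write $\Delta=a+b\tau$. Here $a$ is odd, because $\tau\mid c+\Delta$. We have $\ell_0(\Delta)=b$, $\ell_1(\Delta)=-a/2$ and $\ell_2(\Delta)=-(a+2b)/4$. It follows that $\Delta=\pm1$ if $k=1$, and that
\[
\pm\Delta\in\{1,\ 1+\tau,\ 1-\tau,\ 1-2\tau\}
\]
if $k=2$. In both cases $|\Delta|\leq\sqrt7$, and Lemma~\ref{lem:corner} proves the claim on level $2$.

A carry of level $1$ is $y=(c\pm1)/\tau=Rc$, so $|f(y)|<\frac12$ by the definition of $\cD_w$. Moreover, $Ry=\tau^{-2}(c\pm1\pm\tau)$ for suitable signs, so $|f(Ry)|<\frac12$ by Lemma~\ref{lem:corner}.
\end{proof}

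\begin{proof}[Proof of Theorem~\ref{thm:koblitz}]
The sets $\cD_2$ and $\cD_3=\{0,\pm1,\pm\bar\tau\}$ are the minimal norm digit sets, which are optimal by~\cite{Gordon,AHP1,AHP2}. For $w\geq4$, Proposition~\ref{pro:carry} and Lemma~\ref{lem:low} leave us to show that a carry $y$ of level $n\geq2$ is a digit.

Let $w=4$. All digits have absolute value at most $3$. The digits congruent to $1$ modulo $\tau^2$ are $1$, $\tau-1$, $-\tau-1$ and $-3$, and their mutual distances are at most $4$. Hence $|y|\leq\frac32+\frac44<\sqrt7$ if $n=2$, and $|y|\leq3\cdot2^{-3/2}+\frac64<\sqrt7$ if $n\geq3$. The elements of $\Lb$ of norm less than $7$ are $\pm1$ and $\pm1\pm\tau$, and these are digits.

Let $w\geq5$, and set $m_j=\sup_{r\geq j}(|U_{r+1}|+|U_r|)/2^r$. The listed values and \eqref{eq:U} give
\[
m_2=m_3=\tfrac12,\qquad m_4=\tfrac14,\qquad m_5=m_6=\tfrac3{16},\qquad m_7\leq\tfrac16.
\]
A digit $c$ satisfies $|\ell_{w-1}(c)|\leq h$ and $|\ell_w(c)|\leq h+\eta$.

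Suppose first that $y$ is of type (A) with $k\leq w-2$. Then $y=\tau^{-n}c+\tau^{-r}(d-d')$ with $r\geq w$. By \eqref{eq:shift}, \eqref{eq:38} and \eqref{eq:diff}, we have
\[
|\ell_{w+j}(c)|\leq\tfrac12h+\tfrac38\eta\qquad\text{and}\qquad|\ell_{w+j}(d-d')|\leq2hm_j
\]
for $j\geq2$. Since $|f(Ry)|\leq|\ell_w(y)|+\eta$, the number
\[
X=\tfrac12h+2hm_{w-1}+\tfrac{11}8\eta
\]
is an upper bound for $|f(Ry)|$. If $n\geq3$, it also bounds $|f(y)|$. If $n=2$, then $|f(y)|<\frac12$ by Lemma~\ref{lem:low}.

All other carries have level $n\geq w-1$. As $M_j\leq(h+\eta)m_j$, it follows from \eqref{eq:carry} that both $|f(y)|$ and $|f(Ry)|$ are at most
\[
Y=(h+\eta)(m_{w-2}+2m_{w-1})+\eta.
\]
The values are as follows.
\[
\begin{array}{c|ccccc}
w&h&\eta&X\leq&Y\leq&1-h\\\hline
5&7/16&1/32&0.481&0.500&0.5625\\
6&15/32&5/64&0.518&0.420&0.53125\\
7&31/64&7/128&0.500&0.358&0.515625\\
\geq8&<1/2&\leq1/21&0.483&0.334&>0.5
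\end{array}
\]
In every row $X$ and $Y$ are less than $1-h$. By \eqref{eq:gap}, both $|f(y)|$ and $|f(Ry)|$ are less than $\frac12$, so $y$ is a digit.
\end{proof}

\begin{remark}\label{rem:precomp}
By Lemma~\ref{lem:corner}, the map $R$ sends nonzero digits to nonzero digits. We have $|Rc|\leq(|c|+1)/\sqrt2<|c|$ for $|c|\geq\sqrt7$, and $R(\tau\pm1)=1$. So every nonzero digit reaches $\pm1$ under iteration of $R$. For a point $P$ of the curve, the relation $cP=\tau((Rc)P)\pm P$ therefore yields all multiples $cP$, up to sign, with $2^{w-2}-1$ additions. Trost and Xu~\cite{TX} constructed precomputation schemes with this number of additions for $4\leq w\leq15$.
\end{remark}

\section{Trace One}

The definition of $\cD_w$ extends to all bases of trace $\pm1$. For $q\geq3$ the corners need no special treatment.

\begin{proposition}\label{pro:one}
If $p=\pm1$, $q\geq3$ and $w\geq6$, then there is an optimal digit set.
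\end{proposition}

\begin{proof}
Since $\tau\equiv pq\pmod{\tau^2}$, we have $\Lambda/\tau^2\Lambda\cong\Z/q^2\Z$, and the multiples of $\tau$ correspond to the multiples of $q$. For $z\in\Lambda\setminus\tau^2\Lambda$ let $r(z)\in\{1,\dots,q^2-1\}$ be congruent to $z$ modulo $\tau^2$, and set
\[
G(z)=\ell_w\bigl(z-r(z)+\tfrac12q^2\bigr).
\]
By Lemma~\ref{lem:system}, the set
\[
\cD=\{0\}\cup\{c\in\Lb:\ G(c)\in I,\ G(\tau c)\in I\}
\]
is a digit set. For $z\in\Lb$ we have
\begin{align*}
|G(z)-\ell_w(z)|&\leq\eta:=(\tfrac12q^2-1)|U_w|/q^w,\\
|G(\tau z)-\ell_{w-1}(z)|&\leq\eta':=(\tfrac12q^2-q)|U_w|/q^w.
\end{align*}
By \eqref{eq:shift}, every digit $c$ therefore satisfies
\begin{equation}\label{eq:one}
q^j|\ell_{w+j}(c)|\leq(\tfrac12+\eta)|U_{j+1}|+(\tfrac12+\eta')|U_j|.
\end{equation}
This gives the following upper bounds.
\[
\begin{array}{c|ccccc}
&\eta&\eta'&M_1&M_5&M_6\\\hline
q=3&0.077&0.033&0.370&0.041&0.022\\
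q\geq4&0.065&0.065&0.283&0.028&0.028
\end{array}
\]
For $q=3$ we have used $|U_1|=|U_2|=1$, $|U_5|=1$, $|U_6|=16$ and $|U_7|=13$ for $j\in\{1,5,6\}$. For the other $j$, the first bound in \eqref{eq:U} turns \eqref{eq:one} into $|\ell_{w+j}(c)|\leq0.93\cdot3^{-j/2}$. It also shows $|U_w|/3^w\leq16/729$ for $w\geq7$. For $q\geq4$ we have used $|U_1|=|U_2|=1$ for $j=1$, and otherwise \eqref{eq:U}, which gives $|\ell_{w+j}(c)|\leq0.88\cdot2^{-j}$.

In both rows
\[
M_1+2M_6+\eta<\tfrac12\qquad\text{and}\qquad M_1+2M_5+\eta'<\tfrac12.
\]
By \eqref{eq:carry}, every carry $y$ satisfies $G(y)\in I$, and every carry of level at least $2$ satisfies $G(\tau y)\in I$. Also $\pm1\in\cD$, since $|\ell_j(1)|<0.04$ for $j\geq5$.

It remains to show $G(\tau y)\in I$ for a carry of level $1$. Here $\tau y=c+\Delta$ and $d-d'=\tau^{w-1}\Delta$. As $d\equiv d'\pmod{\tau^2}$, we have
\[
\ell_0(\Delta)=G(\tau d)-G(\tau d')\qquad\text{and}\qquad\ell_1(\Delta)=G(d)-G(d').
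\]
Both numbers lie in $(-1,1)$, so $\Delta$ is a rational integer with $|\Delta|<q$. Thus $r(c)+\Delta$ is a multiple of $q$ lying in $[0,q^2]$. It is neither $0$ nor $q^2$, because $\tau\nmid y$. Hence $r(\tau y)=r(c)+\Delta$, and therefore $G(\tau y)=G(c)\in I$. Proposition~\ref{pro:carry} completes the proof.
\end{proof}

\section{Trace Two}

\begin{proposition}\label{pro:two}
If $p=\pm2$, $q\geq3$ and $w\geq6$, then $\cD(\varphi)$ is optimal for $\varphi(t)=\beta\sgn(pt)$ with $\beta=0.105$.
\end{proposition}

\begin{proof}
Let $y\in\Lb$, and write $r$, $s$, $t$ for $\ell_{w-2}(y)$, $\ell_{w-1}(y)$, $\ell_w(y)$, so that $qt=ps-r$. We claim that $y$ is a digit if
\begin{equation}\label{eq:hexagon}
|t|<\tfrac12,\qquad|s|<\tfrac12+\beta,\qquad|r|<1-2\beta.
\end{equation}
This is clear if $|s|<\frac12-\beta$. Otherwise $|ps|>|r|$, so $t$ has the sign of $ps$. Then $\varphi(t)=\beta\sgn s$ and $|s-\varphi(t)|<\frac12$, which proves the claim. In particular $\pm1$ are digits, since $|\ell_j(1)|<0.08$ for $j\geq4$.

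Now let $c$ be a digit. Then $\ell_{w-1}(c)=\varphi(\ell_w(c))+e$ with $|e|\leq\frac12$. Inserting this in \eqref{eq:shift} gives $|\ell_{w+1}(c)|\leq(\frac32-\beta)/q\leq0.465$ and
\begin{equation}\label{eq:two}
2|\ell_{w+j}(c)|\leq\frac{|U_{j+1}|+1.21\,|U_j|}{q^j}\leq\frac{\sqrt q+1.21}{\sqrt{q-1}}\,q^{-j/2}.
\end{equation}
The right-hand side is at most $1.86\cdot2^{-j}$ for $q\geq4$, and at most $2.09\cdot3^{-j/2}$ for $q=3$.

For $q=3$ we need better bounds when $4\leq j\leq7$. In this case $|U_5|,\dots,|U_8|$ are $11$, $10$, $13$, $56$. So the middle term of \eqref{eq:two} is less than $0.096$, $0.0345$ and $0.033$ for $j=5$, $6$ and $7$, respectively. For $j=4$ we insert $\ell_{w-1}(c)=\varphi(\ell_w(c))+e$ once more. With $U_4=-2p$ and $U_5=-11$ this gives $2|\ell_{w+4}(c)|\leq(15-8\beta)/81<0.175$.

Altogether, for every $q\geq3$,
\begin{gather*}
M_1\leq0.465,\qquad M_0\leq0.5,\qquad M_{-1}\leq0.605,\\
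2M_6<0.035,\qquad2M_5<0.105,\qquad2M_4<0.185.
\end{gather*}
By \eqref{eq:carry}, every carry satisfies \eqref{eq:hexagon}, and Proposition~\ref{pro:carry} applies.
\end{proof}

For $\tau=\pm1\pm i$ and even $w$, some residue classes have two elements of minimal norm. The counterexample in~\cite{HK} refers to one rule for choosing between them. Another rule gives optimality.

\begin{proposition}\label{pro:gauss}
If $\tau=\pm1\pm i$ and $w\geq6$ is even, then there is an optimal digit set.
\end{proposition}

\begin{proof}
Set $Q=2^{w/2}\geq8$ and $\|a+bi\|=\max\{|a|,|b|\}$. We have $\tau^w\Lambda=Q\Z[i]$, and $\Lb$ consists of the $a+bi$ with $a+b$ odd. Let the set $B$ consist of exactly one of $\pm b$ for each odd $b$ with $0<b<Q/2$, chosen such that $-1\in B$ and $Q/2-1\in B$. As nonzero digits we take the $c\in\Lb$ with $\|c\|<Q/2$ and the points $i^k(Q/2+bi)$ with $b\in B$ and $k\in\Z$. This is a digit set. It contains $\pm1$ and is invariant under multiplication by $i$, so we may assume $\tau=1+i$.

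We have $\|z/\tau\|\leq\|z\|$ and $\|z/\tau^2\|=\|z\|/2$. Hence a carry of level at least $2$ satisfies $\|y\|\leq Q/4+1<Q/2$ and is a digit.

Let $y=c/\tau+\Delta/\tau$ have level $1$. Both coordinates of $\Delta/\tau=\tau^{-w}(d-d')$ lie in $\frac12+\Z$ and in $[-1,1]$, so $\|\Delta/\tau\|=\frac12$. For $c=a+bi$ we have $\|c/\tau\|=(|a|+|b|)/2\leq(Q-1)/2$. Thus $\|y\|\leq Q/2$. If equality holds, then $c=i^k(Q/2+(Q/2-1)i)$, so $c/\tau=i^k(Q-1-i)/2$. As $y\in\Lb$, this forces $y=i^k(Q/2-i)$, which is a digit. So Proposition~\ref{pro:carry} applies.
\end{proof}

\section{Trace Zero}

In this section $\tau^2=-q$. Hence $U_{2j}=0$ and $|U_{2j+1}|=q^j$.

\begin{proposition}\label{pro:zero-even}
If $p=0$ and $w\geq6$ is even, then $\cD(0)$ is optimal.
\end{proposition}

\begin{proof}
By \eqref{eq:shift}, the elements $\pm1$ are digits and $M_j\leq\frac12q^{-\lceil j/2\rceil}$. So $M_1+2M_5\leq\frac38$. By \eqref{eq:carry} and Proposition~\ref{pro:carry}, we only have to check $\ell_{w-1}(y)\in I$ for carries of level $1$. For these, $|\ell(\Delta)|=|\ell_{w-1}(d-d')|<1$, so $\Delta\in\Z$. Since $\ell_w(1)=0$, we obtain $\ell_{w-1}(y)=\ell_w(c+\Delta)=\ell_w(c)\in I$.
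\end{proof}

For odd $w$ we start from a rectangle and slide its outermost columns in opposite directions.

\begin{proposition}\label{pro:zero-odd}
If $p=0$, $q\geq3$ and $w\geq7$ is odd, then there is an optimal digit set.
\end{proposition}

\begin{proof}
Set $Q=q^{(w-1)/2}\geq27$, $H=\lfloor Q/2\rfloor$ and $H'=Q-H$. Then $a+b\tau\in\tau^w\Lambda$ if and only if $qQ\mid a$ and $Q\mid b$. As nonzero digits we take the $a+b\tau$ with $q\nmid a$, $-qH'<a<qH$ and
\[
b\in\begin{cases}
[1,Q]&\text{if $a>q(H-1)$,}\\
[-H,H'-1]&\text{if $0<a<q(H-1)$,}\\
[-H+1,H']&\text{if $-q(H'-1)<a<0$,}\\
[-Q,-1]&\text{if $a<-q(H'-1)$.}
\end{cases}
\]
Each interval contains $Q$ integers, so this is a digit set. It contains $\pm1$.

All digits lie in the rectangle $K=\{a+b\tau\in\C:|a|\leq qQ,\ |b|\leq Q\}$, which satisfies $\tau^{-1}K\subseteq K$ and $\tau^{-2}K=K/q$. A carry $y=a'+b'\tau$ of level at least $2$ thus lies in $(1/q+2/Q)K$. Both $|a'|/q$ and $|b'|$ are then at most $Q/3+2<H-1$, so $y$ is a digit.

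Let $y=a'+b'\tau$ have level $1$, with $c=a+b\tau$ and $\Delta=\Delta_1+\Delta_2\tau=\pm(d-d')/Q$. Then $|\Delta_1|<q$. We also have $|\Delta_2|\leq1$. Otherwise one of $d$, $d'$ would belong to the first case above and the other to the last. Their first coordinates would then differ by a number strictly between $qQ-2q$ and $qQ$, which is not a multiple of $Q$. Now
\[
a'=b+\Delta_2\qquad\text{and}\qquad b'=-(a+\Delta_1)/q.
\]
Hence $|a'|\leq Q+1<q(H-1)$, and $|b'+a/q|<1$ gives $-H\leq b'\leq H'$. Only the two extreme values of $b'$ need attention, and we note that $a'\neq0$. If $b'=-H$, then $a>q(H-1)$, so $b\geq1$ and $a'>0$. If $b'=H'$, then $a<-q(H'-1)$, so $b\leq-1$ and $a'<0$. In all cases $y$ is a digit, and Proposition~\ref{pro:carry} applies.
\end{proof}

\section{Large Norm}

If $q$ is large, one construction works for all traces and all window sizes.

\begin{proposition}\label{pro:large}
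Let $q\geq400$ and $w\geq2$. Choose $\kappa\in\{-1,1\}$ with $\kappa p\geq0$, and set
\[
\varphi(t)=\begin{cases}\frac14\kappa\sgn t&\text{if $|t|\leq\frac18$,}\\-2\kappa\sgn t&\text{if $|t|>\frac18$.}\end{cases}
\]
Then $\cD(\varphi)$ is optimal.
\end{proposition}

\begin{proof}
A digit $c$ satisfies $|\ell_w(c)|\leq\frac12$ and $|\ell_{w-1}(c)|\leq\frac52$. By \eqref{eq:shift} and the second bound in \eqref{eq:U},
\[
|\ell_{w+j}(c)|\leq\tfrac12(j+1)20^{-j}+\tfrac52j\,20^{-j-1}.
\]
Thus $M_0\leq\frac12$, $M_1<\frac1{16}$ and $M_2<\frac1{200}$.

For $y\in\Lb$ write $r$, $s$, $t$ for $\ell_{w-2}(y)$, $\ell_{w-1}(y)$, $\ell_w(y)$. If $|t|\leq\frac18$ and $|s|<\frac14$, then $y$ is a digit. This applies to $\pm1$. By \eqref{eq:carry}, every carry has $|t|<\frac18$, and every carry of level at least $2$ has $|s|\leq3M_1<\frac14$.

We are left with a carry $y=\tau^{-1}c+\tau^{-w}(d-d')$ with $|s|\geq\frac14$. It satisfies
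\[
|s-\ell_w(c)|\leq2M_1<\tfrac18\qquad\text{and}\qquad|r-\ell_{w-1}(c)|\leq2M_0\leq1.
\]
Set $e=\sgn s$. The first inequality gives $|s|<\frac58$ and $e\ell_w(c)>\frac18$. As $c$ is a digit, we get $\kappa e\ell_{w-1}(c)\leq-\frac32$, and so $\kappa er<0$. Therefore $\kappa eqt=|ps|-\kappa er>0$. This means $\varphi(t)=e/4$. Hence $|s-\varphi(t)|<\frac38$ and $y$ is a digit. Proposition~\ref{pro:carry} finishes the proof.
\end{proof}

\part{The Part with the Exception}\label{part:exc}

\section{Overview}

In this part we prove the following statement.

\begin{proposition}\label{pro:none}
If $\tau^2=-2$ and $w\geq3$ is odd, then no digit set modulo $\tau^w$ is optimal.
\end{proposition}

Until the end of Section~\ref{sec:twolines} we assume that $\tau^2=-2$, that $w\geq3$ is odd and that $\cD$ is optimal. Note that multiplication by $\tau$ turns every line through a right angle. We call the elements of $\Lb$ \emph{odd} and those of $\tau\Lambda$ \emph{even}. The odd elements form two \emph{classes} modulo $2\Lambda=\tau^2\Lambda$, represented by $1$ and $1+\tau$.

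For odd $y$ let $\sigma(y)$ be the digit congruent to $y$ modulo $\tau^w$, and define
\begin{gather*}
\chi(y)=\tau^{-w}(y-\sigma(y)),\qquad\chi'(y)=\chi(y+\tau^{w-1}),\\
\delta(y)=\tau^{1-w}\bigl(\sigma(y+\tau^{w-1})-\sigma(y)\bigr).
\end{gather*}
The function $\delta$ is periodic modulo $\tau^w$. For $x\in\Lambda$ we have
\begin{equation}\label{eq:delta}
\delta=1+\tau(\chi-\chi'),\qquad\delta(y+\tau^{w-1})=-\delta(y),\qquad\chi(y+\tau^wx)=\chi(y)+x.
\end{equation}
Let $E$ be the set of values of $\delta$. Its elements are odd, and $E=-E$.

We first use the carries of level $1$ to restrict the changes of $\chi$ and $\chi'$ along certain steps. A topological argument then confines $E$ to at most two lines. In either case we find a quantity that is constant along a closed path modulo $\tau^w$, although the last formula of \eqref{eq:delta} forces it to change.

\section{Two Local Rules}

\begin{lemma}\label{lem:rules}
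Let $x$, $y$ be odd and $\Delta,\Delta'\in E$.
\begin{enumerate}
\item If $x+\Delta\notin2\Lambda$, or if $\Delta$ and $\Delta'$ lie in different classes, then
\[
\chi(x+\Delta-\Delta')-\chi(x)\in E\cup\{0\}.
\]
\item At least one of $\chi$ and $\chi'$ takes the same value at $y$ and at $y+\tau\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be odd, and set $z=\tau y-\Delta$. The odd element
\[
\tau^{-1}(\sigma(z)+\Delta)=y-\tau^{w-1}\chi(z)
\]
is a carry of level $1$, hence a digit by Proposition~\ref{pro:carry}. It is congruent to $y$ modulo $\tau^{w-1}$, so it equals $\sigma(y)$ or $\sigma(y+\tau^{w-1})$. Thus
\begin{equation}\label{eq:pair}
\chi(\tau y-\Delta)\in\{\tau\chi(y),\ \tau\chi'(y)-1\}\qquad\text{for all odd $y$ and all $\Delta\in E$.}
\end{equation}
The first element of this pair is even, the second is odd, and their difference is $\delta(y)$.

If $x+\Delta\notin2\Lambda$, then $x=\tau y-\Delta$ and $x+\Delta-\Delta'=\tau y-\Delta'$ for some odd $y$. If $x+\Delta\in2\Lambda$ and the classes of $\Delta$ and $\Delta'$ differ, then $x-\Delta'\notin2\Lambda$. In that case $x=\tau y+\Delta'$ and $x+\Delta-\Delta'=\tau y+\Delta$ for some odd $y$. In both cases (1) follows from \eqref{eq:pair}.

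For (2), note that $\tau y-\Delta=\tau(y+\tau\Delta)+\Delta$. So the pairs in \eqref{eq:pair} belonging to $y$ and to $y+\tau\Delta$ share their even or their odd element.
\end{proof}

\begin{lemma}\label{lem:hex}
Two elements of $E$ in the same class are linearly dependent over $\R$.
\end{lemma}

\begin{proof}
Suppose that $\Delta,\Delta'\in E$ are independent and lie in the same class. The points
\[
x_{a,b}=\tau-\Delta+a(\Delta+\Delta')+b(\Delta-\Delta'),\qquad(a,b)\in\Z^2,
\]
are distinct and odd, and $x_{a,b}+\Delta\notin2\Lambda$. Call two of them adjacent if their indices differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. Up to sign, adjacent points differ by $\Delta-\Delta''$ with $\Delta''\in\{-\Delta',\Delta',-\Delta\}$. By Lemma~\ref{lem:rules}(1), the values of $\chi$ at adjacent points are either equal or of different parity.

Color the points by the parity of $\chi$. The Hex theorem (see Gale~\cite{Gale}) states that every two-coloring of an $N\times N$ board with this adjacency contains a monochromatic path joining two opposite sides. Along such a path $\chi$ is constant, so it takes some value at least $N$ times. But $N$ is arbitrary, whereas $\chi$ takes each value exactly $2^{w-1}$ times.
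\end{proof}

\section{One Line and Two Lines}\label{sec:twolines}

The next lemma is the only place where we use that $w$ is odd.

\begin{lemma}\label{lem:oneline}
The set $E$ is not contained in a line through $0$.
\end{lemma}

\begin{proof}
Suppose that $E\subseteq\R\Delta$ with $\Delta\in E$, and set $\psi(z)=\re(z/\Delta)$. Then $\psi(\delta/\tau)=0$, so $\psi(\chi)-\psi(\chi')$ is constant by \eqref{eq:delta}. Lemma~\ref{lem:rules}(2) now shows that $\psi(\chi(y+\tau\Delta))=\psi(\chi(y))$ for all odd $y$. However, $2^{(w-1)/2}$ such steps add $\pm\tau^w\Delta$ to $y$, and this changes $\psi(\chi(y))$ by $\pm1$.
\end{proof}

By Lemmata~\ref{lem:hex} and~\ref{lem:oneline}, the set $E$ meets both classes, and its two parts lie on two distinct lines through $0$.

\begin{proof}[Proof of Proposition~\ref{pro:none}]
We proceed in four steps.

\emph{Step 1: Two elements of $E$ differ by an element of $\tau E$.}
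Let $\alpha,\beta\in E$ lie in different classes. The elements $(\beta\pm\alpha)/\tau$ are odd and differ by $\tau\alpha$, so they lie in different classes and generate the group $\Lambda/2\Lambda$. Therefore
\begin{equation}\label{eq:generate}
\text{$\beta-\alpha$ and $\beta+\alpha$ generate the finite $2$-group $\tau\Lambda/\tau^w\Lambda$.}
\end{equation}
By Lemma~\ref{lem:rules}(1), a step by $\beta\pm\alpha$ changes each of $\chi$ and $\chi'$ by an element of $E\cup\{0\}$. If neither or both of them change, then $\delta$ stays in its class by \eqref{eq:delta}. If exactly one changes, then $\delta$ changes by an element of $\tau E$. Since $\delta$ takes values in both classes, \eqref{eq:generate} shows that the latter case occurs.

From now on we fix $\alpha,\beta\in E$ with $\beta-\alpha\in\tau E$. They lie in different classes, so the preceding paragraph applies to
\[
u=\beta-\alpha\qquad\text{and}\qquad v=\beta+\alpha.
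\]

\emph{Step 2: A sign.}
Suppose that $\gamma,\gamma'\in E$ and $\gamma'-\gamma\in\tau E$. Then $\gamma$ and $\gamma'$ lie on different lines, and $\gamma'-\gamma$ is perpendicular to one of these lines. So one of $\gamma$, $\gamma'$ is the orthogonal projection of the other. By Step~1 such a pair exists. As $0\notin E$, the two lines therefore meet at an angle $\theta$ with $0<\theta<\pi/2$. Define the \emph{sign} of $\gamma\in E$ to be the sign of $\re(\gamma\bar\alpha)\neq0$. We have shown the following.
\begin{itemize}
\item[($*$)] If $\gamma,\gamma'\in E$ differ by an element of $\tau E$, then they lie on different lines, have the same sign, and satisfy $|\gamma'|/|\gamma|=(\cos\theta)^{\pm1}$.
\end{itemize}
Both parts of Lemma~\ref{lem:rules} apply to a step by $u$. Hence such a step either changes none of $\chi$, $\chi'$, $\delta$, or it changes exactly one of $\chi$, $\chi'$ by an element of $E$ and changes $\delta$ as in ($*$). In particular it preserves the sign of $\delta$.

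Since $E=-E$, both signs occur. By \eqref{eq:generate} there is an odd $y_0$ such that $\delta(y_0)$ and $\delta(y_0+v)$ have opposite signs. Then $\delta(y)$ and $\delta(y+v)$ have opposite signs for every $y$ in the progression $P=y_0+\Z u$.

\emph{Step 3: Comparing $P$ with $P+v$.}
For $y\in P$ set
\[
\mu(y)=\chi(y+v)-\chi(y)\qquad\text{and}\qquad\mu'(y)=\chi'(y+v)-\chi'(y).
\]
These are elements of $E\cup\{0\}$, and
\begin{equation}\label{eq:mu}
\delta(y+v)-\delta(y)=\tau(\mu(y)-\mu'(y)).
\end{equation}
The signs of $\delta(y)$ and $\delta(y+v)$ differ, so by ($*$) neither $\mu(y)$ nor $\mu'(y)$ vanishes. Thus both are odd, and $\delta(y)$ and $\delta(y+v)$ lie on the same line $L(y)$. We can therefore write
\[
\delta(y+v)=-\rho(y)\delta(y)\qquad\text{with $\rho(y)>0$.}
\]
By \eqref{eq:mu}, the difference $\mu(y)-\mu'(y)$ is nonzero and perpendicular to $L(y)$. As $\theta\neq\pi/2$, one of $\mu(y)$, $\mu'(y)$ lies on $L(y)$ and the other on the second line, and the former is the orthogonal projection of the latter. If $\nu$ denotes either of them, then \eqref{eq:mu} gives
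\begin{equation}\label{eq:sum}
|\delta(y)|+|\delta(y+v)|=\begin{cases}\sqrt2\,|\nu|\tan\theta&\text{if $\nu\in L(y)$,}\\\sqrt2\,|\nu|\sin\theta&\text{if $\nu\notin L(y)$.}\end{cases}
\end{equation}

We claim that $\rho$ is constant on $P$. If $L(y+u)=L(y)$, then by Step~2 nothing changes between $y$ and $y+u$, nor between $y+v$ and $y+u+v$. Otherwise exactly one of $\chi$, $\chi'$ changes in each of these two steps, by an odd element. It is the same function in both steps, because $\mu$ is odd on all of $P$. Consequently one of $\mu$, $\mu'$ has the same value at $y$ and at $y+u$. Taking this value as $\nu$, we see that the sum in \eqref{eq:sum} is multiplied by $(\cos\theta)^{\pm1}$ when $y$ is replaced by $y+u$. By ($*$), so is each of its two terms. If the terms were multiplied by different factors, then the factor of the sum would lie strictly between $\cos\theta$ and $1/\cos\theta$. Hence the two factors agree, and $\rho(y+u)=\rho(y)$.

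\emph{Step 4: The contradiction.}
Consider the function
\[
F(y)=\rho\,\chi(y)+\chi(y+v)
\]
on $P$. If $\chi(y+u)=\chi(y)$, then $\chi(y+u+v)=\chi(y+v)$ by Step~3, so $F(y+u)=F(y)$. Otherwise $\chi'$ is unchanged in both steps. Then, by \eqref{eq:delta}, $\tau(F(y+u)-F(y))$ equals the change of $\rho\,\delta(y)+\delta(y+v)$, and this expression vanishes on $P$. So $F$ is constant.

On the other hand, $2^wu=\tau^wx$ for some nonzero $x\in\Lambda$. By \eqref{eq:delta},
\[
F(y+2^wu)-F(y)=(\rho+1)x\neq0.
\]
This contradiction shows that $\cD$ is not optimal.
\end{proof}

\begin{remark}\label{rem:small}
Some lower bound on $w$ is necessary in Theorem~\ref{thm:all}(2). Let $\tau=1+i$ and $w=2$, and suppose that $\{0,a,b\}$ is optimal. The element $\Delta=(a-b)/\tau$ lies in $\Lb$. For one digit $c\in\{a,b\}$, both $(c+\Delta)/\tau$ and $(c-\Delta)/\tau$ lie in $\Lb$. They are carries of level $1$, so they are the two nonzero digits. Taking the difference gives $2\Delta/\tau=\pm\tau\Delta$, which contradicts $\tau^2=2i$.
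\end{remark}

\section{Collecting the Results}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Part (1) is Proposition~\ref{pro:none}, and part (3) is Proposition~\ref{pro:large}.

For part (2) let $w\geq6$. Heuberger and Krenn~\cite{HK} proved that a minimal norm digit set is optimal if $|p|\geq3$ and $w\geq4$, and also if $\tau=\pm1\pm i$ and $w$ is odd. The other cases with $|p|=2$ are covered by Propositions~\ref{pro:two} and~\ref{pro:gauss}. For $|p|=1$ we use Theorem~\ref{thm:koblitz} if $q=2$, and Proposition~\ref{pro:one} if $q\geq3$. For $p=0$ we use Proposition~\ref{pro:zero-even} if $w$ is even, and Proposition~\ref{pro:zero-odd} if $w$ is odd and $q\geq3$. The only case left is $p=0$, $q=2$ with odd $w$, which is the exception in (1).
\end{proof}

\end{document}
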